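# A short proof of the power sum formula for *k*-statistics and polykays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nardo, Guarino and Senato expressed the *k*-statistics in power sums by means of Stirling numbers and a substitution in an auxiliary variable. We prove their formula in a few lines, from a single product taken over the sample. The logarithm of this product displays the power sums, and its expectation is the $n$th power of a binomial. Neither umbral calculus nor Möbius inversion is needed. The same argument gives their formula for multivariate polykays.

## 1. Introduction

Fisher (1929) defined the *k*-statistics as symmetric functions of a sample whose expectations are the cumulants of the population. Estimators of products of cumulants, now called polykays, were studied by Dressel (1940) and Tukey (1950), and in the multivariate case by Robson (1957). Halmos (1946) gave the general theory of symmetric unbiased estimation. For computation, these estimators have to be written in power sums of the data. The classical treatment by changes of basis for symmetric functions is found in Stuart and Ord (1987). Good (1977) obtained a formula of a different kind, and Speed (1983, 1986) organized the subject around the Möbius function of the partition lattice.

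Di Nardo, Guarino and Senato (2008), cited below as DGS, recast the theory in the umbral calculus of Rota and Taylor (1994). Their principal new result, Theorem 7.3, gives the $i$th *k*-statistic as one sum over the partitions of the integer $i$, and it underlies their fast algorithm. Their most general formula, Theorem 6.3, covers multivariate polykays. The fast algorithm was extended by Di Nardo, Guarino and Senato (2009) and described without umbral notation by Di Nardo and Guarino (2022). The most elementary proof we know in the literature is that of Smith (2020). He obtains the same coefficients for multivariate *k*-statistics from Faà di Bruno's formula, two Möbius inversions and a regrouping of terms.

In this paper, we derive the formula from the product

$$\prod_{j=1}^n\bigl[1+y(e^{tX_j}-1)\bigr].$$

The variable $y$, the substitution made for its powers, and the plan of computing one polynomial in two ways are due to DGS. Taking the logarithm of a product to obtain power sums is the classical route to Newton's identities (Macdonald (1995), Section I.2). The simplification comes from leaving the product unexpanded. The substitution then acts on the single expression $(1+yz)^n$, where the binomial theorem turns it into a logarithm. No moment has to be expanded over partitions, and nothing has to be inverted.

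Section 2 fixes notation. Section 3 proves Theorem 7.3 of DGS. Section 4, which is not needed for that proof, applies the same argument to their Theorem 6.3. The last section compares the available proofs.

## 2. Background and notation

Let $K$ be a field of characteristic zero and let $a_0=1,a_1,a_2,\ldots$ be any sequence in $K$. Define a linear functional $E$ on $K[X_1,\ldots,X_n]$ by

$$E[X_1^{e_1}\cdots X_n^{e_n}]=a_{e_1}\cdots a_{e_n}.$$

This describes both an i.i.d. sample with moments $a_m$ and $n$ uncorrelated similar umbrae. Results of order $i$ involve only $a_1,\ldots,a_i$, so higher moments that do not exist may be assigned arbitrarily. All series are formal, and linear maps act on them coefficientwise.

The power sums $s_m$, the moment generating function $M(t)$ and the cumulants $\kappa_i$ are given by

$$s_m=\sum_{j=1}^nX_j^m,\qquad M(t)=E[e^{tX_1}],\qquad \log M(t)=\sum_{i\ge1}\kappa_i\frac{t^i}{i!}.$$

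We write $(n)_k=n(n-1)\cdots(n-k+1)$. We set $\xi_0=0$ and $\xi_k=(-1)^{k-1}(k-1)!$ for $k\geq1$, so that $\log(1+z)=\sum_k\xi_kz^k/k!$. For a partition $\lambda=(1^{r_1},2^{r_2},\ldots)$ of $i$ and any sequence $g_1,g_2,\ldots$, put

$$g_\lambda=g_1^{r_1}g_2^{r_2}\cdots,\qquad d_\lambda=\frac{i!}{\prod_m r_m!\,(m!)^{r_m}}.$$

Two elementary expansions will be used. If $S(m,k)$ is the number of partitions of an $m$-set into $k$ blocks, then

$$\frac{(e^x-1)^k}{k!}=\sum_{m\ge k}S(m,k)\frac{x^m}{m!},\tag{2.1}$$

because the coefficient of $x^m/m!$ in $(e^x-1)^k$ counts the surjections from an $m$-set onto a $k$-set. Next, multiplying the series $\exp(g_mt^m/m!)$ over all $m$ gives

$$\exp\Bigl(\sum_{m\ge1}g_m\frac{t^m}{m!}\Bigr)=\sum_{i\ge0}\frac{t^i}{i!}\sum_{\lambda\vdash i}d_\lambda g_\lambda.\tag{2.2}$$

## 3. *k*-statistics via a product over the sample

Let

$$p_m(y)=\sum_{k=1}^mS(m,k)\,\xi_k\,y^k,$$

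and let $L$ be the linear functional on $K[y]$ defined by

$$L(y^k)=\frac{\xi_k}{(n)_k}\quad(0\le k\le n),\qquad L(y^k)=0\quad(k>n).$$

Since $E$ acts only on the $X_j$ and $L$ acts only on $y$, the two commute.

**Theorem 3.1 (*k*-statistics; DGS, Theorem 7.3).** *For $1\le i\le n$, the symmetric polynomial*

$$k_i=\sum_{\lambda\vdash i}d_\lambda\,L(p_\lambda)\,s_\lambda\tag{3.1}$$

*satisfies $E[k_i]=\kappa_i$.*

**Proof.** Set $F=\prod_{j=1}^n[1+y(e^{tX_j}-1)]$. By (2.1),

$$\log F=\sum_{j=1}^n\sum_{k\ge1}\xi_ky^k\frac{(e^{tX_j}-1)^k}{k!}=\sum_{m\ge1}p_m(y)\,s_m\frac{t^m}{m!}.$$

Hence, by (2.2), $k_i$ is the coefficient of $t^i/i!$ in $L(F)$.

Each factor of $F$ involves a different $X_j$, so $E[F]=(1+yz)^n$ with $z=M(t)-1$. The binomial theorem gives

$$E[L(F)]=L\bigl((1+yz)^n\bigr)=\sum_{k=1}^n\frac{(n)_k}{k!}\,\frac{\xi_k}{(n)_k}\,z^k=\sum_{k=1}^n\xi_k\frac{z^k}{k!}.$$

As $t$ divides $z$, the last sum agrees with $\log(1+z)=\log M(t)$ through degree $n$ in $t$. Comparing coefficients of $t^i/i!$ yields $E[k_i]=\kappa_i$. □

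***Remark 3.1 (The umbral statement).*** In the notation of DGS, $s_m$ is $n\boldsymbol{.}\alpha^m$ and $\kappa_i$ is $E[(\chi\boldsymbol{.}\alpha)^i]$. For $1\le k\le n$, the $k$th moment of their umbra $(\chi\boldsymbol{.}\chi)/(n\boldsymbol{.}\chi)$ is $\xi_k/(n)_k=L(y^k)$. Since $p_\lambda$ has degree $i$ and no constant term, Theorem 3.1 is exactly their equivalence

$$(\chi\boldsymbol{.}\alpha)^i\simeq\sum_{\lambda\vdash i}d_\lambda\,p_\lambda\Bigl(\frac{\chi\boldsymbol{.}\chi}{n\boldsymbol{.}\chi}\Bigr)(n\boldsymbol{.}\alpha)^{r_1}(n\boldsymbol{.}\alpha^2)^{r_2}\cdots.$$

The condition $i\le n$ is implicit there, because the formula divides by $(n)_i$.

***Remark 3.2 (Uniqueness).*** No other symmetric polynomial has expectation $\kappa_i$ for every sequence of moments. Indeed, $E$ sends each monomial symmetric polynomial $m_\lambda(X_1,\ldots,X_n)$ to a positive integer multiple of $a_\lambda$, and distinct $\lambda$ give distinct monomials $a_\lambda$. Thus (3.1) is Fisher's statistic.

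***Example 3.1.*** We have $p_1=y$, $p_2=y-y^2$ and $p_3=y-3y^2+2y^3$. For $n\geq 3$, it follows that

$$L(p_3)=\frac{n^2}{(n)_3},\qquad L(p_1p_2)=-\frac{n}{(n)_3},\qquad L(p_1^3)=\frac{2}{(n)_3}.$$

Therefore $k_3=(n^2s_3-3ns_1s_2+2s_1^3)/(n)_3$.

## 4. Multivariate *k*-statistics and multivariate polykays

To estimate a product of $q$ cumulants, we use $q$ auxiliary variables. Let $I$ be a finite set, partitioned into non-empty groups $I_1,\ldots,I_q$. Each observation is now a vector $X_j=(X_{j,c})_{c\in I}$. The functional $E$ factorizes over different $j$ and takes the same values for every $j$. Several coordinates may be copies of one variable, so multisets need no separate treatment. For $B\subseteq I$, put

$$X_{j,B}=\prod_{c\in B}X_{j,c},\qquad s_B=\sum_{j=1}^nX_{j,B},\qquad t_B=\prod_{c\in B}t_c.$$

The joint cumulant $\kappa(I_b)$ is the coefficient of $t_{I_b}$ in $\log E[\exp(\sum_{c\in I_b}t_cX_{1,c})]$.

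Only square-free monomials in the $t_c$ matter, so we impose $t_c^2=0$. For a sum over non-empty subsets $B$, we then have

$$\frac1{k!}\Bigl(\sum_Bw_Bt_B\Bigr)^k=\sum_C\prod_{B\in C}w_Bt_B,\tag{4.1}$$

where $C$ runs over the families of $k$ pairwise disjoint non-empty subsets. This rule replaces both (2.1) and (2.2).

Write $\Pi(D)$ for the set of partitions of a set $D$. Call a partition $C$ of a subset of $I$ *admissible* if each block lies within one group. In that case, put $y^C=y_1^{e_1}\cdots y_q^{e_q}$, where $e_b$ is the number of blocks contained in $I_b$. For non-empty $D\subseteq I$, define

$$p_D=\sum_{\substack{C\in\Pi(D)\\ C\text{ admissible}}}\xi_{|C|}\,y^C=\sum_{e_1,\ldots,e_q\ge0}\xi_{e_1+\cdots+e_q}\prod_{b=1}^qS(|D\cap I_b|,e_b)\,y_b^{e_b},$$

with $S(0,0)=1$. Finally, let $L_q$ be the linear functional such that

$$L_q(y_1^{e_1}\cdots y_q^{e_q})=\frac{\xi_{e_1}\cdots\xi_{e_q}}{(n)_{e_1+\cdots+e_q}}$$

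when $e_1+\cdots+e_q\le n$, and which vanishes on monomials of higher degree.

**Theorem 4.1 (Multivariate polykays).** *If $|I|\le n$, then the symmetric polynomial*

$$k_{I_1,\ldots,I_q}=\sum_{\rho\in\Pi(I)}L_q\Bigl(\prod_{D\in\rho}p_D\Bigr)\prod_{D\in\rho}s_D\tag{4.2}$$

*has expectation $\kappa(I_1)\cdots\kappa(I_q)$.*

**Proof.** Set

$$Z_{j,b}=\exp\Bigl(\sum_{c\in I_b}t_cX_{j,c}\Bigr)-1=\sum_{\emptyset\ne B\subseteq I_b}X_{j,B}\,t_B,\qquad F=\prod_{j=1}^n\Bigl(1+\sum_{b=1}^qy_bZ_{j,b}\Bigr).$$

Applying (4.1) to the logarithm of each factor gives $\log F=\sum_{D\ne\emptyset}p_Ds_Dt_D$. Applying it to the exponential shows that (4.2) is the coefficient of $t_I$ in $L_q(F)$.

Put $z_b=E[Z_{1,b}]$, so that $E[F]=(1+\sum_by_bz_b)^n$. By the multinomial theorem,

$$E[L_q(F)]=\sum_{e_1+\cdots+e_q\le n}\ \prod_{b=1}^q\xi_{e_b}\frac{z_b^{e_b}}{e_b!}=\prod_{b=1}^q\log(1+z_b).$$

The last equality holds because any product of more than $|I|$ of the $z_b$ vanishes. The $q$ logarithms involve disjoint sets of variables, so the coefficient of $t_I$ is $\kappa(I_1)\cdots\kappa(I_q)$. □

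**Corollary 4.1 (DGS, Theorem 6.3).** *If $|I|\le n$, then*

$$k_{I_1,\ldots,I_q}=\sum_{\pi_1\in\Pi(I_1),\ldots,\pi_q\in\Pi(I_q)}\frac{\xi_{|\pi_1|}\cdots\xi_{|\pi_q|}}{(n)_{|\pi|}}\sum_{\tau\in\Pi(\pi)}\ \prod_{C\in\tau}\xi_{|C|}\,s_{\cup C},\tag{4.3}$$

*where $\pi=\pi_1\cup\cdots\cup\pi_q$ is regarded as a set of blocks, and $\cup C$ is the union of the blocks in $C$.*

**Proof.** Expand each $p_D$ in (4.2). A term is a partition $\rho$ of $I$ together with an admissible partition of each of its blocks. Equivalently, it is an admissible partition $\pi$ of $I$ together with a partition $\tau$ of the set of blocks of $\pi$. This term contributes $L_q(y^\pi)\prod_{C\in\tau}\xi_{|C|}s_{\cup C}$. □

Theorem 6.2 of DGS is the case $q=1$ of (4.3). Their Theorems 4.1 and 4.2 follow on taking all coordinates equal and collecting the $d_\lambda$ set partitions of each type $\lambda$.

For $q=1$, formula (4.2) appears in Di Nardo, Guarino and Senato (2009) and in Smith (2020). For polykays, the former paper uses one auxiliary variable and a substitution that depends on integer partitions. With one variable for each factor, the substitution is a fixed linear functional, and the formula keeps the shape of (3.1).

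***Example 4.1.*** Let $I_1=\{1,2\}$ and $I_2=\{3\}$. Then

$$p_{\{1\}}=p_{\{2\}}=y_1,\qquad p_{\{3\}}=y_2,\qquad p_{\{1,2\}}=y_1-y_1^2,$$

$$p_{\{1,3\}}=p_{\{2,3\}}=-y_1y_2,\qquad p_{\{1,2,3\}}=-y_1y_2+2y_1^2y_2.$$

Also $L_2(y_1y_2)=1/(n)_2$ and $L_2(y_1^2y_2)=-1/(n)_3$. Abbreviating $s_{\{1,2\}}$ to $s_{12}$, and similarly for the other subsets, we obtain

$$k_{I_1,I_2}=\frac{s_{12}s_3-s_{123}}{(n)_2}-\frac{s_1s_2s_3-s_{12}s_3-s_{13}s_2-s_{23}s_1+2s_{123}}{(n)_3}.$$

Identifying the third coordinate with the first recovers Example 6.2 of DGS.

## 5. Concluding remarks

The product $F$ of Section 3 has a simple probabilistic meaning. For $0\le y\le1$, keep each observation independently with probability $y$. Given the data, $F$ is the moment generating function of the sum of the observations kept, and $p_m(y)$ is the $m$th cumulant of a Bernoulli variable. DGS reach the same polynomials through the umbra $\chi\boldsymbol{.}y\boldsymbol{.}\beta$, whose moments all equal $y$, and interpret it by means of compound Poisson variables. The argument above needs neither interpretation.

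Table 1 shows what each of the three proofs requires. That of DGS also draws on rules of the umbral calculus established in earlier papers. The proof of Theorem 3.1 uses only (2.1), (2.2) and the binomial theorem.

**Table 1.** Ingredients of the proofs of formula (3.1)

| Task | DGS, Section 7 | Smith (2020) | Section 3 |
|---|---|---|---|
| Reaching power sums | Lemma 7.2, Corollary 7.1, Theorem 7.2 and exponential umbral polynomials | Möbius inversion over coarser partitions, then regrouping | Logarithm of a product |
| Taking expectations | Proposition 7.1, using composition umbrae and associativity of the dot product | Sorting index tuples by set partitions | $n$ equal factors |
| Recognizing the cumulant | Theorem 7.1, using the partition expansion of cumulants in moments | Faà di Bruno's formula and a further Möbius inversion | Binomial theorem |
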